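\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{geometry}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{conj}{Conjecture}

\title{A short proof of Zhai's result on a question of Wilf}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Let $\Lambda$ be a numerical semigroup with conductor $c$,
  multiplicity $m$ and embedding dimension $e$, and let $c'$ count its
  elements below $c$. Wilf asked whether $c' \ge c/e$. Zhai proved that
  \[ c' \ge \frac{c}{e} - \frac{(m-1)(e-2)}{2e}, \]
  and deduced an asymptotic form of Wilf's inequality for each fixed
  $e$. We give a short proof of these results from the definitions. We
  write each of $c, c+1, \ldots, c+m-1$ as a sum of generators, in any
  way at all, and add up. The argument needs no Ap\'ery sets, no
  ordering of factorizations and no inequality for lattice points.
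\end{abstract}

\section{Introduction}

A \emph{numerical semigroup} is a set $\Lambda$ of non-negative
integers that contains $0$, is closed under addition, and omits only
finitely many non-negative integers. Its least positive element $m$ is
the \emph{multiplicity}. The size $e$ of its minimal generating set,
which always contains $m$, is the \emph{embedding dimension}. The
\emph{conductor} $c$ is the least integer such that $\Lambda$ contains
every integer $n \ge c$, and we write $c'$ for the number of elements
of $\Lambda$ smaller than $c$. A question of Wilf \cite{Wilf} is now
usually stated as follows.

\begin{conj}[Wilf]
  Every numerical semigroup satisfies $c' \ge c/e$.
\end{conj}

Among the known cases are $e \le 3$, due to Fr\"oberg, Gottlieb and
H\"aggkvist \cite{FGH}; $2e \ge m$, due to Sammartano
\cite{Sammartano}; and $c \le 3m$, due to Eliahou \cite{Eliahou}.
Delgado \cite{Delgado} surveys the problem. In a recent preprint of
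some seventy pages, Svoray \cite{Svoray} shows that there are at most
finitely many counterexamples.

This note concerns the two main results of Zhai \cite{Zhai}. The first
gives Wilf's inequality up to an error term, for every $\Lambda$.

\begin{thm}[Zhai] \label{thm:main}
  Every numerical semigroup satisfies
  \[ c' \ge \frac{c}{e} - \frac{(m-1)(e-2)}{2e}. \]
\end{thm}

\noindent The second says that the error is asymptotically negligible
when $e$ is fixed.

\begin{thm}[Zhai] \label{thm:asymptotic}
  Let $k$ be a positive integer and let $\epsilon > 0$. With finitely
  many exceptions, the numerical semigroups of embedding dimension $k$
  satisfy
  \[ \frac{c'}{c} > \frac{1}{k} - \epsilon. \]
\end{thm}

Zhai's proof of Theorem \ref{thm:main} has three parts. He expresses
$c'$ in terms of the Ap\'ery set. He then lifts that set to
$\mathbb{N}^{e-1}$ by taking lexicographically least factorizations,
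and verifies that the lift is a down-set. Finally, he bounds the mean
weight of a down-set by summing along coordinate lines, an idea he
attributes to Ricky Liu. Hellus, Rechenauer and Waldi
\cite[Section 2.1]{HRW} follow the same route. So does the most recent
proof we know of, by Svoray \cite[Lemmas 2.3 and 2.6]{Svoray}, in which
the last step becomes a telescoping identity.

Our proof replaces the three parts with one count inside $\Lambda$. It
rests on the fact that an interval of $m$ consecutive integers cannot
capture more elements of $\Lambda$ by sliding to the left.

The ingredients have precedents. Counting $\Lambda$ in consecutive
blocks of length $m$, where the counts are well known to be monotone,
is basic to \cite{Sammartano} and \cite{Eliahou}, and the latter also
singles out the interval $[c, c+m)$. Estimating the contribution of one
generator at a time comes from \cite[Lemma 3]{Zhai}. Removing $j$
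copies of a summand is the device behind the classical recurrence
$n\,p(n) = \sum_{v, j \ge 1} v\,p(n - jv)$ for the partition function,
used for instance by Erd\H{o}s \cite{Erdos}. What we add is the
observation that, once the block is allowed to slide, these suffice for
Theorem \ref{thm:main}. Our deduction of Theorem \ref{thm:asymptotic}
is a shortened form of Zhai's.

Section \ref{sec:window} contains the one lemma we need, and Section
\ref{sec:proofs} proves both theorems. Section \ref{sec:remarks}
compares the argument with the earlier ones.

\section{A sliding window} \label{sec:window}

Let $W = \{c, c+1, \ldots, c+m-1\}$, which is a subset of $\Lambda$.
For positive integers $t$ and $g$, put
\[ f(t) = |\Lambda \cap (W - t)|
   \qquad \text{and} \qquad
   S(g) = g \sum_{j \ge 1} f(jg). \]
The sum is finite, since $f(t) = 0$ for $t \ge c + m$.

\begin{lem} \label{lem:window}
  We have $S(m) = mc'$, and $S(g) \le S(1) = mc' + \binom{m}{2}$ for
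  every $g \ge 1$.
\end{lem}

\begin{proof}
  The windows $W - m, W - 2m, \ldots$ partition the integers below $c$,
  so $S(m) = mc'$. Next, $S(1)$ counts the pairs
  $(n, \lambda) \in W \times \Lambda$ with $\lambda < n$. There are
  $c' + i$ such pairs with $n = c + i$, so $S(1) = mc' + \binom{m}{2}$.

  A window that slides one step to the left gains some integer $x$ and
  loses $x + m$. Since $x \in \Lambda$ implies $x + m \in \Lambda$, the
  function $f$ is non-increasing. Hence
  \[ g\,f(jg) \le f(jg - g + 1) + f(jg - g + 2) + \cdots + f(jg), \]
  and summing over $j \ge 1$ gives $S(g) \le S(1)$.
\end{proof}

\section{Proofs of the main theorems} \label{sec:proofs}

Let $m = g_1 < g_2 < \cdots < g_e$ be the minimal generators of
$\Lambda$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Write $n \in W$ in any way as $r_1 g_1 + \cdots + r_e g_e$ with
  integers $r_i \ge 0$. Then $n - jg_i \in \Lambda$ for
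  $1 \le j \le r_i$, so
  \begin{equation} \label{eq:remove}
    n \le \sum_{i=1}^{e} g_i \,
    \bigl| \{ j \ge 1 \mid n - jg_i \in \Lambda \} \bigr|.
  \end{equation}
  For given $i$ and $j$, exactly $f(jg_i)$ elements $n \in W$ have
  $n - jg_i \in \Lambda$. Summing \eqref{eq:remove} over $n \in W$ and
  applying Lemma \ref{lem:window}, we therefore get
  \begin{equation} \label{eq:sum}
    mc + \binom{m}{2} \le \sum_{i=1}^{e} S(g_i)
    \le mc' + (e-1) \left( mc' + \binom{m}{2} \right).
  \end{equation}
  Dividing by $m$ gives $c \le ec' + \frac{1}{2}(m-1)(e-2)$, which is
  the theorem.
\end{proof}

\noindent The same window yields the asymptotic statement.

\begin{proof}[Proof of Theorem \ref{thm:asymptotic}]
  Only $\Lambda = \mathbb{N}$ has $c = 0$, so we may assume $c > 0$.
  Suppose that $e = k$ and $c'/c \le 1/k - \epsilon$. By Theorem
  \ref{thm:main},
  \[ \epsilon c \le \frac{c}{k} - c' \le \frac{(m-1)(k-2)}{2k} < m. \]
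  Put $N = \lceil 1/\epsilon \rceil + 1$, so that $c + m < Nm$. As every
  generator is at least $m$, each element of $W$ has the form
  $r_1 g_1 + \cdots + r_k g_k$ with all $r_i \in \{0, \ldots, N-1\}$.
  Thus $m = |W| \le N^k$, and $c < Nm \le N^{k+1}$. So $\Lambda$
  contains every integer from $N^{k+1}$ on, which leaves finitely many
  possibilities for $\Lambda$.
\end{proof}

\section{Concluding remarks} \label{sec:remarks}

To compare the proofs, let $A$ be the Ap\'ery set, which consists of the
least element of $\Lambda$ in each residue class modulo $m$. A window
meets each class once, so $f(t)$ is the number of $a \in A$ with
$a \le c + m - 1 - t$. It follows that
\[ S(1) = \sum_{a \in A} (c + m - 1 - a). \]
This is the sum that Zhai bounds from below, which explains why we
obtain exactly his error term.

The lexicographic order enters the earlier proofs to ensure that
removing a summand from a chosen factorization leaves another chosen
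factorization. We only need what is left to be an element of $\Lambda$,
and that is automatic. If $n$ has several factorizations, the right side
of \eqref{eq:remove} overcounts, but in the harmless direction.

This overcounting would matter in an attempt on Wilf's conjecture. To
deduce $c \le ec'$ from the first inequality in \eqref{eq:sum}, one
would want to replace the second by
\[ \sum_{i=1}^{e} S(g_i) \le emc' + \binom{m}{2}, \]
and this is false in general. The semigroup generated by $7, 8, 9, 10$
has $c = 14$, $c' = 5$ and $S(g_i) = 5g_i$ for each $i$, so the two
sides are $170$ and $161$. A sharper form of Lemma \ref{lem:window}
alone will therefore not give the conjecture by this route.

\end{document}
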